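\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{An Extension of Hilbert's Theorem on Ternary Quartics to Higher Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

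\begin{abstract}
A sum of three squares is the determinant of a skew-Hermitian quaternionic
matrix of size one. We show that a non-negative ternary form of degree $4m$
which defines a smooth curve of genus $g$ is the determinant of such a matrix
of size $m$ with quadratic entries. A general form has exactly $2^g$ of these
representations, indexed by the $2$-torsion points in the non-identity
component of the real Jacobian. If entries of mixed degrees are allowed, this
count holds for every smooth form. For $m=1$ we recover the eight
representations found by Powers, Reznick, Scheiderer and Sottile. We also show,
with no smoothness hypothesis, that a ternary form of degree $2d$ is
non-negative if and only if it is the determinant of a skew-Hermitian
quaternionic matrix of size $d$ with linear entries.
\end{abstract}

\maketitle

%-------------------------------------------------------------------%
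\section{Introduction}

Let $f(x,y,z)\neq0$ be a real form of positive degree which is
\emph{non-negative} on $\R^3$. If $f$ has degree four, then $f=p^2+q^2+r^2$ for
real quadratic forms $p,q,r$, by a theorem of Hilbert~\cite{Hi}. Powers,
Reznick, Scheiderer and Sottile~\cite{PRSS} made this into a count. When the
complex curve $f=0$ is smooth, there are eight such expressions up to
orthogonal transformations, one for each $2$-torsion point in the non-identity
component of the real Jacobian. From degree six on, $f$ need not be a sum of
squares. We show that existence and the count both persist in higher degrees,
once $p^2+q^2+r^2$ is read as a determinant.

Embed the quaternions $\HH$ into the complex $2\times2$ matrices by
$a+b\qj\mapsto\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$.
An $\ell\times\ell$ matrix $M$ over $\HH[x,y,z]$ then becomes a
$2\ell\times2\ell$ matrix $M_\C$ over $\C[x,y,z]$. Its \emph{determinant}
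(Study determinant, or reduced norm) is $\Delta(M)=\det M_\C$. This is a real
polynomial, and it is always non-negative. The matrix $M$ is
\emph{skew-Hermitian} if its conjugate transpose $M^*$ equals $-M$. In size one
this means that $M=p\qi+q\qj+r\qk$, and then $\Delta(M)=p^2+q^2+r^2$.

A \emph{quaternionic representation} of $f$ is an expression
\begin{equation}\label{E:rep}
  f\ =\ \Delta(M),\qquad M^*=-M,
\end{equation}
together with integers $a_1,\dots,a_\ell$ and $e\in\{0,1\}$, such that $M_{st}$
is homogeneous of degree $a_s+a_t+e$ and is zero when this number is not
positive. It is \emph{even} if $e=0$ and \emph{odd} if $e=1$. It is
\emph{quadratic} if $e=0$ and all $a_s=1$, and \emph{linear} if $e=1$ and all
$a_s=0$. Since $\deg f=2\sum(2a_s+e)$, even representations can exist only in
degrees divisible by four. Two representations $M,M'$ with the same $e$ are
\emph{equivalent} if $M'=\pm PMP^*$, where $P$ is invertible over $\HH[x,y,z]$
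and $P_{st}$ is homogeneous of degree $a'_s-a_t$. In size one this is the
action of $O(3)$ on $(p,q,r)$.

\begin{theorem}\label{T:main}
Let $f$ be a non-negative ternary form of degree $4m$ whose complex curve $Q$
is smooth. Let $g=(2m-1)(4m-1)$ be its genus and $J$ its Jacobian.
\begin{enumerate}
\item The equivalence classes of even representations of $f$ are in bijection
with the $2^g$ points of order two in the non-identity component of $J(\R)$.
\item At least one of them is quadratic. Thus $f$ is the determinant of a
skew-Hermitian $m\times m$ matrix of quadratic forms.
\item All $2^g$ are quadratic if $f$ lies outside a proper algebraic subset of
the space of forms. They are all quadratic for every smooth $f$ if and only if
$m=1$.
\end{enumerate}
\end{theorem}

The case $m=1$ is the theorem of \cite{PRSS}. Our second result allows
arbitrary singularities and multiple factors.

\begin{theorem}\label{T:all}
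Let $f$ be any non-negative ternary form of degree $2d$.
\begin{enumerate}
\item $f$ is the determinant of a skew-Hermitian $d\times d$ matrix of linear
forms. If $f$ defines a smooth curve of genus $g$, then it has exactly $2^g$
inequivalent odd representations, and for general $f$ they are all linear.
\item If $d=2m$, then for some $0\le k\le m$ we have
\begin{equation}\label{E:border}
  f\ =\ \Delta\begin{pmatrix}M_2&M_1\\-M_1^*&0\end{pmatrix},
\end{equation}
where $M_2$ is a skew-Hermitian $m\times m$ matrix of quadratic forms and $M_1$
is an $m\times k$ matrix of linear forms.
\item In {\rm(2)} one can take $k=0$ if $f$ is irreducible over $\C$ and the
normalization of its complex curve has gonality at least $2m$.
\end{enumerate}
\end{theorem}

Part (1) characterizes non-negative ternary forms by a certificate without
denominators, much as the theorem of Helton and Vinnikov~\cite{HV} does for
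hyperbolic forms. Part (2) contains Hilbert's theorem for all quartics. Indeed,
for $m=1$ the case $k=0$ gives three squares, and the case $k=1$ gives
$f=(M_1M_1^*)^2$. For $m\ge2$, we have not been able to decide whether $k=0$
can be achieved for every singular $f$.

The count of \cite{PRSS} was extended to singular quartics by
Scheiderer~\cite{Sch}. Its analogue for general non-negative quadratic forms on
varieties of minimal degree is due to Blekherman, Plaumann, Sinn and
Vinzant~\cite{BPSV} and to Hanselka and Sinn~\cite{HS}. In higher degree, Zhu,
Cui, Wei, Zou and Nie~\cite{ZCWZN} show that $d+1$ squares suffice for those
ternary forms of degree $2d\ge4$ which are sums of squares. Br\"user and
Kummer~\cite{BK} write smooth non-negative quartics as determinants of positive
semidefinite symmetric matrices of quadratic forms, and show that this is
impossible for Robinson's sextic.

Section~\ref{S:bundles} adapts to quaternions the correspondence between
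symmetric determinants and self-dual sheaves, which is due to Dixon~\cite{Di},
Catanese~\cite{Ca} and Beauville~\cite{Be00}. The use of the normalization for
singular curves also comes from \cite{Be00}. Together with the description of
$J(\R)$ used in \cite{PRSS}, this gives the counts. The main new point is that
a representation with entries of the desired degrees always exists. For this we
must show that a certain theta divisor misses one of $2^g$ prescribed torsion
points. We do so in Section~\ref{S:roots} by a positivity argument. For complex
results of this kind, concerning all $2^{2g}$ torsion points, see Marcucci and
Pirola~\cite{MP}.

%-------------------------------------------------------------------%
\section{Quaternionic representations and line bundles}\label{S:bundles}

Let $S=\C[x,y,z]$, with coefficientwise conjugation, and let $\mm=(x,y,z)$. Let
$K$ be the graded ring obtained from $S$ by inverting all non-zero forms. A
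\emph{quaternionic structure} on a graded $S$-module is a conjugate-linear map
$j$ of degree zero with $j^2=-1$. A module with such a structure is the same as
a graded module over $S\oplus Sj\cong\HH[x,y,z]$.

The free module $F=\bigoplus_sS(a_s)^2$ and its dual $F^\vee$ carry the
structure $jv=E\bar v$, where $E$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrices
commuting with $j$ are exactly the matrices $M_\C$. Put $Y=M_\C E$. Then
$\det Y=\Delta(M)$, the condition $M^*=-M$ becomes $Y^T=Y$, and $PMP^*$
corresponds to $P_\C YP_\C^T$. So \eqref{E:rep} amounts to a symmetric map
\begin{equation}\label{E:Y}
  Y\colon F^\vee(-e)\longrightarrow F
\end{equation}
which commutes with $j$, has entries in $\mm$, and has determinant $f$.

The cokernel $N$ of $Y$ is a torsion module of projective dimension one. It
inherits $j$, and it carries the pairing
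\[
  \beta\colon N\times N\to K/S,\qquad \beta(v,w)=v^TY^{-1}w .
\]
This pairing is symmetric, has degree $-e$, and satisfies
$\beta(jv,jw)=\ol{\beta(v,w)}$. It is also \emph{perfect}: it identifies $N$
with $\Hom_S(N,K/S)(-e)=\Ext^1_S(N,S)(-e)$. The existence part of the next
lemma follows the proof of \cite[Theorem~B]{Be00}.

\begin{lemma}\label{L:sym}
Let $N$ be a finitely generated graded torsion $S$-module of projective
dimension one, with $j$ and $\beta$ having the properties just listed. Then
$(N,j,\beta)$ comes from a symmetric map \eqref{E:Y} which commutes with $j$
and has entries in $\mm$. This map is unique up to $Y\mapsto P_\C YP_\C^T$,
with $P$ graded and invertible.
\end{lemma}

\begin{proof}
Since $\HH$ is a division ring, $N$ has a minimal graded free resolution over
$\HH[x,y,z]$. It is also minimal over $S$, so it has the form
$0\to F_1\xrightarrow{B}F\to N\to0$. An element $u\in F_1^\vee$ defines the map
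$v\mapsto u^TB^{-1}v$ from $N$ to $K/S$. By perfectness, this makes
$F_1^\vee(-e)$ a second minimal free cover of $N$ compatible with $j$. The two
covers are isomorphic. Hence we may assume that $F_1=F^\vee(-e)$ and that
$\beta(u,v)=u^TB^{-1}v$.

As $\beta$ is symmetric, $G=B^{-1}-(B^{-1})^T$ has entries in $S$. The graded
endomorphism $U=1-\frac12GB$ commutes with $j$ and is the identity modulo
$\mm$, so it is invertible. The map $Y=BU^{-1}$ has the same image as $B$, and
its inverse $B^{-1}-\frac12G$ is symmetric and induces $\beta$. This proves
existence.

Suppose that $Y$ and $Y'$ give isomorphic triples. Lift the isomorphism to the
minimal free covers, and transform $Y$ accordingly. Then $F=F'$ and
$Y'^{-1}=Y^{-1}+G$, where $G$ is symmetric with entries in $S$. The
endomorphism $YG$ has degree zero and entries in $\mm$, so it is nilpotent. The
binomial series therefore defines $U=(1+YG)^{1/2}$, which commutes with $j$.
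From $(YG)^TY^{-1}=Y^{-1}(YG)$ we get $U^TY^{-1}=Y^{-1}U$. Hence
$Y'^{-1}=U^TY^{-1}U$, that is, $Y=UY'U^T$.
\end{proof}

Now let $C$ be a projective real curve with at most nodes. Degrees and
cohomology always refer to its complexification $C_\C$, which may be
disconnected. A bundle on $C_\C$ is \emph{real} if it is equipped with a
descent to $C$. A \emph{quaternionic structure} on a line bundle $L$ on $C_\C$
is a conjugate-linear lift $j$ of complex conjugation with $j^2=-1$. A
\emph{quaternionic square root} of a real line bundle $B$ is such a pair
$(L,j)$, with an isomorphism $L^2\cong B$ taking $j\otimes j$ to the real
structure of $B$. If $C_\C$ is connected, any isomorphism $L^2\cong B$ has this
property after scaling.

Let $\nu\colon C\to\PP^2$ be a finite real morphism such that the cycle
$\nu_*[C_\C]$ is the divisor of the non-negative form $f$. We write $L(n)$ for
$L\otimes\nu^*\calO(n)$, and $\Omega$ for $\nu^*\Omega^1_{\PP^2}$. The
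dualizing sheaf of $C$ is $\omega_C$.

\begin{proposition}\label{P:dict}
Each quaternionic square root $L$ of $\omega_C(3-e)$ gives a representation of
$f$ with parity $e$ and cokernel $N=\bigoplus_nH^0(L(n))$. If $C$ is the smooth
curve $f=0$, this is a bijection from the isomorphism classes of such line
bundles $L$ to the equivalence classes of representations with parity $e$.
\end{proposition}

\begin{proof}
The module $N$ has dimension and depth two, so it has projective dimension one.
The same is then true of $\Ext^1_S(N,S)$. Duality for the finite morphism $\nu$
gives
\[
  \Hom_S(N,K/S)\ =\ \Ext^1_S(N,S)\ \cong\
  \bigoplus_nH^0\bigl(L^{-1}\otimes\omega_C(3+n)\bigr).
\]
This isomorphism is functorial in $L$ and compatible with conjugation. By
functoriality, the resulting pairing has the form $(v,w)\mapsto\tr(vw)$, for a
map $\tr\colon\bigoplus_nH^0(\omega_C(3+n))\to K/S$ defined over $\R$. So the
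isomorphism $L^2\cong\omega_C(3-e)$ gives a perfect symmetric pairing $\beta$
on $N$, of degree $-e$ and compatible with $j$. Lemma~\ref{L:sym} provides $Y$.
The divisor of $\det Y$ is the cycle of $\nu_*L$, so $\det Y=cf$ for a constant
$c\neq0$. Both forms are non-negative, so $c>0$, and we can scale $Y$ by a real
number to get $c=1$.

Suppose that $C$ is the smooth curve $f=0$. The cokernel of any representation
is the module of twisted sections of a torsion-free sheaf $L$ of rank one on
$C_\C$, hence of a line bundle. It has a quaternionic structure, and
perfectness of $\beta$ gives $L^2\cong\omega_C(3-e)$. Equivalent
representations give isomorphic bundles. Conversely, suppose that $Y$ and $Y'$
give the same $L$. The graded automorphisms of $N$ are scalars, so $j'=uj$ with
$|u|=1$. After scaling the isomorphism we have $j'=j$. Then $\beta'=c\beta$
with $c$ real, and a further real scaling gives $c=\pm1$. By Lemma~\ref{L:sym},
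the two representations are equivalent.
\end{proof}

The degrees of the entries can be read off from $L$.

\begin{lemma}\label{L:deg}
Consider the representation given by $L$ in Proposition~\ref{P:dict}.
\begin{enumerate}
\item If $e=1$, it is linear if and only if $H^0(L(-1))=0$.
\item If $e=0$ and $H^0(L(-2))=0$, it has the shape \eqref{E:border}.
\item If $e=0$, it is quadratic if and only if $H^0(L\otimes\Omega)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimal generators of $N$ have degrees $-a_s$. No row of $Y$ is zero, so
for each $s$ there is a $t$ with $a_s+a_t+e\ge1$. A general linear form is a
non-zero-divisor on $N$, so $N_n=0$ implies $N_{n-1}=0$.

If $e=1$ and $N_{-1}=0$, then all $a_s\le0$, and the inequality forces $a_s=0$.
The converse is clear. If $e=0$ and $N_{-2}=0$, then likewise all
$a_s\in\{0,1\}$. Here $\deg f=4m$, where $m$ is the number of indices with
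$a_s=1$. This is the shape \eqref{E:border}, and $k\le m$ because $\det Y\ne0$.

By the Euler sequence, $H^0(L\otimes\Omega)$ is the kernel of
$S_1\otimes N_{-1}\to N_0$. This kernel is zero for a quadratic representation.
Conversely, assume that it is zero. A non-zero $v\in N_{-2}$ would give the
non-zero element $x\otimes yv-y\otimes xv$ of the kernel. So $N_{-2}=0$ and (2)
applies. A column of $Y$ with $a_s=0$ would be a non-zero linear relation among
the generators of degree $-1$, and so again a non-zero element of the kernel.
Hence $k=0$.
\end{proof}

%-------------------------------------------------------------------%
\section{Square roots on curves without real points}\label{S:roots}

Let $C$ be a smooth irreducible projective real curve with $C(\R)=\emptyset$.
Suppose first that $C_\C$ is connected, of genus $g$. Let $J$ be the Jacobian
and let $T\cong(\R/\Z)^g$ be the identity component of $J(\R)$. We use the
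following classical facts; see \cite[\S\S2--3]{GH}.

A conjugation-invariant class in $\Pic(C_\C)$ has either a real or a
quaternionic structure, and not both. Real classes occur exactly in the even
degrees. Quaternionic classes occur exactly in the degrees congruent to $g-1$
modulo $2$. In each degree where they occur, the classes of either kind form a
single coset of $T$. In particular, if $g$ is odd, the quaternionic classes of
degree zero form the non-identity component of $J(\R)$.

Doubling is surjective on $T$. Therefore
\begin{equation}\label{E:roots}
\parbox{0.82\textwidth}{if $B$ is real and $\deg B\equiv2g-2\pmod4$, then the
quaternionic square roots of $B$ form one orbit of the group
$T[2]\cong(\Z/2)^g$.}
\end{equation}

If $C_\C$ is not connected, then $C$ is a complex curve $C_0$ regarded over
$\R$, and $C_\C=C_0\sqcup\ol{C_0}$. In this case every square root $L_0$ of
$B|_{C_0}$ gives a quaternionic square root $L_0\sqcup\ol{L_0}$ of $B$.

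\begin{proposition}\label{P:key}
Let $C$ be a smooth irreducible projective real curve without real points. Let
$V$ be a real vector bundle of rank two, semistable on each component of
$C_\C$, with $\deg V$ divisible by $4$. Let $B$ be a real line bundle with
$\deg B=\deg\omega_C-\deg V$. Then $B$ has a quaternionic square root $L$ with
$H^0(V\otimes L)=0$.
\end{proposition}

\begin{proof}
Assume that $C_\C$ is connected. Let $X$ be the variety of line bundles of
degree $\frac12\deg B$, so that $\chi(V\otimes L)=0$ for $L\in X$. By a theorem
of Raynaud~\cite{Ra}, semistability in rank two implies that
\[
  \Theta_V\ =\ \{L\in X: H^0(V\otimes L)\neq0\}
\]
is not all of $X$. This settles the case $g=0$, where $X$ is a point. In
general $\Theta_V$ is a divisor in a natural way. It is algebraically
equivalent to twice a principal polarization, and its linear equivalence class
depends only on $\det V$; see \cite[\S\S1--2]{Be06}.

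Let $X_0\subset X$ be the coset of quaternionic classes. It is a connected
component of $X(\R)$. By \eqref{E:roots} we can choose a square root $t\in X_0$
of $B$. We must show that the orbit $t+T[2]$ is not contained in $\Theta_V$.

\smallskip\noindent\emph{Step 1.} Let $W$ be any real bundle of rank two and
degree $\deg V$ with $\Theta_W\ne X$. We claim that near each $L_0\in X_0$, the
divisor $\Theta_W$ has a holomorphic equation which is real and non-negative on
$X_0$.

Choose real \v Cech cocycles $c_1,\dots,c_g$ representing a basis of
$H^1(C,\calO_C)$, and put $L_u=L_0\otimes\exp(\sum u_ic_i)$ for $u\in\C^g$. The
$u_i$ are local coordinates on $X$ in which $X_0$ is $\R^g$. The structure $j$
of $L_0$ extends to the family, covering $u\mapsto\bar u$. Let $D$ be a real
effective divisor of large degree. The restriction maps
\[
  H^0\bigl(W\otimes L_u(D)\bigr)\ \longrightarrow\
  H^0\bigl(W\otimes L_u(D)|_D\bigr)
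\]
form a map of holomorphic vector bundles of equal rank which commutes with $j$.
By definition, its determinant is a local equation of $\Theta_W$. Choose local
frames of the form $v_1,jv_1,v_2,jv_2,\dots$ for both bundles. For real $u$ the
matrix then comes from a matrix over $\HH$, so its determinant is non-negative.
This proves the claim.

The line bundle $\calL=\calO_X(\Theta_V)$ is real, and so is its canonical
section $s$. A non-zero holomorphic function cannot vanish on an open subset of
$X_0$. So the quotient of two of the above local equations for $\Theta_V$ is
positive on $X_0$. Hence the real points of $\calL$ form an \emph{oriented}
line bundle over $X_0$, in which $s\ge0$.

\smallskip\noindent\emph{Step 2.} There is a real section $s'$ of $\calL$ with
$s'\ge0$ on $X_0$ and $s'(t)>0$.

Let $A$ be a real line bundle of the even degree $\frac12\deg V$, and put
$W=A\oplus(\det V\otimes A^{-1})$. As $A$ varies, each of the two summands of
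$W\otimes t$ runs through all quaternionic classes of degree $g-1$. The
effective classes are nowhere dense among these. So we can choose $A$ with
$t\notin\Theta_W$. Since $\det W=\det V$, the conjugation-invariant divisor
$\Theta_W$ is the divisor of a real section $s'$ of $\calL$. By Step~1, $s'$
does not change sign near any point of $X_0$. Its zeros are nowhere dense and
$X_0$ is connected, so one of $\pm s'$ is as required.

\smallskip\noindent\emph{Step 3.} Translation by $\varepsilon\in T[2]$
preserves the isomorphism class of $\calL$, because $\calL$ is twice a
principal polarization. So it lifts to an automorphism of $\calL$. After
scaling, the lift is real and preserves the orientation over $X_0$. Such lifts
form a central extension of $T[2]$ by the group $\R_{>0}$. This group is
uniquely divisible, so the extension splits. Thus $T[2]$ acts on $\calL$ by
real automorphisms that preserve the orientation.

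It follows that $\calL$ descends to an ample line bundle on $X/T[2]$, whose
Euler characteristic is $\chi(\calL)/|T[2]|=2^g/2^g=1$. The invariant sections
of $\calL$ therefore form a space of dimension one. Now the invariant sections
\[
  \sum_{\varepsilon\in T[2]}\varepsilon\cdot s
  \qquad\text{and}\qquad
  \sum_{\varepsilon\in T[2]}\varepsilon\cdot s'
\]
are both non-zero, since each is a sum of non-zero sections that are
non-negative on $X_0$. Hence they are proportional. The second is positive at
$t$, so the first does not vanish at $t$. Thus $s(t+\varepsilon)\ne0$ for some
$\varepsilon\in T[2]$, as desired.

\smallskip
Finally, let $C_\C=C_0\sqcup\ol{C_0}$. Then $B|_{C_0}$ has even degree, and we
define $X$, $\calL$ and $s$ on $C_0$ as above. The square roots of $B|_{C_0}$
form an orbit of the full $2$-torsion group of the Jacobian of $C_0$. The theta
group of $\calL$ acts irreducibly on $H^0(\calL)$ \cite[\S1]{Mu}, so the
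translates of $s$ under it span $H^0(\calL)$. If $s$ vanished on the orbit,
then so would every section. This is impossible, since twice a polarization has
no base points.
\end{proof}

%-------------------------------------------------------------------%
\section{Quaternionic representations of non-negative forms}

We first check the semistability needed for quadratic representations.

\begin{lemma}\label{L:ss}
Let $\nu\colon C\to\PP^2$ be the normalization of an irreducible complex plane
curve of degree $n\ge2$. If $C$ has gonality at least $n/2$, then $\Omega$ is
semistable.
\end{lemma}

\begin{proof}
The bundle $\Omega^\vee(-1)$ has degree $n$ and is globally generated, so its
quotient line bundles are globally generated. None of them is trivial, because
$H^0(\Omega(1))$ is the space of linear forms vanishing on the curve. Each such
quotient thus has a pencil of sections, and so has degree at least $n/2$.
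\end{proof}

Let $f$ be non-negative. A real irreducible factor of $f$ that changes sign
occurs to an even power, and is irreducible over $\C$. Hence $f=f_1\cdots f_r$,
where each $f_i$ is non-negative and of one of two kinds.
\begin{itemize}
\item $f_i$ is irreducible over $\C$. Let $C_i$ be the normalization of the
real curve $f_i=0$. A real point of $C_i$ would give infinitely many real zeros
of $f_i$. Among them would be a regular one, where $f_i$ changes sign. So
$C_i(\R)=\emptyset$.
\item $f_i=h\bar h$ with $h$ irreducible over $\C$; we allow $h=\bar h$. Let
$C_i$ be the normalization of the complex curve $h=0$, regarded over $\R$.
\end{itemize}
In both cases $C_i$ is a curve as in Section~\ref{S:roots}, with a finite map
to $\PP^2$ whose image cycle is the divisor of $f_i$. The degree $n_i$ of $f_i$
is even, and it is the degree of $\calO(1)$ on $C_i$.

\begin{proof}[Proof of Theorem~\ref{T:all}]
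(1) Apply Proposition~\ref{P:key} to $C_i$, with $V=\calO(-1)\oplus\calO(-1)$
and $B=\omega_{C_i}(2)$. This gives a quaternionic square root $L$ of
$\omega_C(2)$ on $C=\bigsqcup C_i$ with $H^0(L(-1))=0$. By
Proposition~\ref{P:dict} and Lemma~\ref{L:deg}(1), $f$ has a linear
representation. Its size is $d$.

Let $f$ be smooth. By Proposition~\ref{P:dict}, its odd representations
correspond to the bundles $L=\theta(1)$, where $\theta$ is a quaternionic theta
characteristic. There are $2^g$ of these by \eqref{E:roots}. They are even
theta characteristics, since $H^0(\theta)$ is a vector space over $\HH$.

The monodromy group of the family of smooth complex plane curves of a given
even degree is the full symplectic group \cite[Th\'eor\`eme~4]{Be86}. It is
transitive on even theta characteristics. So the pairs consisting of a curve
and an even theta characteristic form an irreducible finite cover of the space
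of smooth curves. The locus $H^0(\theta)\ne0$ is closed in this cover, and it
is proper by the existence just proved. For $f$ outside its image, all odd
representations are linear.

(2) The number of indices with $n_i\equiv2\pmod4$ is even. Group them in pairs.
For each pair $\{i,i'\}$, use B\'ezout's theorem to choose complex points $p_i$
of $C_i$ and $p_{i'}$ of $C_{i'}$ with the same image in $\PP^2$. Identify
$p_i$ with $p_{i'}$, and $\bar p_i$ with $\bar p_{i'}$. Since $p_i\ne\bar p_i$,
this turns $\bigsqcup C_i$ into a nodal real curve $C$, which still has a
finite map to $\PP^2$. The pullback of $\omega_C$ to $C_i$ is
$\omega_{C_i}(D_i)$, where $D_i=p_i+\bar p_i$ if $n_i\equiv2\pmod4$, and
$D_i=0$ otherwise.

The number $\frac12(n_i-\deg D_i)$ is even and non-negative. So there is a real
effective divisor $E_i$ of this degree on $C_i$. Apply Proposition~\ref{P:key}
with
\[
  V=\bigl(\calO(-2)\otimes\calO(E_i)\bigr)^{\oplus2},\qquad
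  B=\omega_{C_i}(D_i)\otimes\calO(3).
\]
Here $\deg V=-3n_i-\deg D_i$ is divisible by $4$, as required. We obtain a
quaternionic square root $L_i$ of $B$ with $H^0(L_i(-2))=0$.

For each pair, choose an isomorphism $\gamma\colon L_i|_{p_i}\to
L_{i'}|_{p_{i'}}$ whose square is the gluing map of $\omega_C(3)$. At the
conjugate node use $j\gamma j^{-1}$. Since $j^2=-1$ on both bundles, these two
maps are compatible with $j$. So the $L_i$ glue to a quaternionic square root
$L$ of $\omega_C(3)$, and $H^0(L(-2))\subset\bigoplus_iH^0(L_i(-2))=0$. Now
apply Proposition~\ref{P:dict} and Lemma~\ref{L:deg}(2).

(3) Let $C$ be the normalization. The bundle $\Omega$ is real of degree $-12m$,
and it is semistable by Lemma~\ref{L:ss}. Proposition~\ref{P:key} gives a
quaternionic square root $L$ of $\omega_C(3)$ with $H^0(L\otimes\Omega)=0$. The
corresponding representation is quadratic by Lemma~\ref{L:deg}(3).
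\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) The curve $Q$ has no real points, and $\omega_Q(3)=\calO_Q(4m)$. By
Proposition~\ref{P:dict}, the even representations correspond to the bundles
$L=\zeta(2m)$, where $\zeta$ is quaternionic and $\zeta^2\cong\calO_Q$. As $g$
is odd, these $\zeta$ are the $2$-torsion points in the non-identity component
of $J(\R)$. By \eqref{E:roots}, there are $2^g$ of them.

(2) By Max Noether's theorem, $Q$ has gonality $4m-1\ge2m$. So
Theorem~\ref{T:all}(3) applies.

(3) The symplectic group is transitive on non-zero $2$-torsion points. By the
monodromy theorem quoted above, the pairs $(Q,\zeta)$ with $\zeta$ of order two
form an irreducible finite cover of the space of smooth complex curves of
degree $4m$. The locus $H^0(\zeta(2m)\otimes\Omega)\ne0$ is closed, and it is
proper by (2) and Lemma~\ref{L:deg}(3). For $f$ outside its image, all even
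representations are quadratic.

If $m=1$, then $H^0(L(-2))=H^0(\zeta)=0$, because $\zeta$ is non-trivial. So
every even representation has the shape \eqref{E:border}. The case $k=1$ would
make $f$ a square, so $k=0$. If $m\ge2$, the smooth form
$x^{4m}+y^{4m}+z^{4m}$ has the even representation
$x^{2m}\qi+y^{2m}\qj+z^{2m}\qk$ of size one, which is not equivalent to a
quadratic one.
\end{proof}

\begin{remark}
Linear and quadratic entries are the only uniform choices for which such
theorems can hold. The skew-Hermitian $m\times m$ matrices with entries of
degree $c$ form a real vector space of dimension $(2m^2+m)\binom{c+2}2$. The
group of constant matrices $P$ with $\Delta(P)=1$ has dimension $4m^2-1$ and
preserves $\Delta(M)$. When $\Delta(M)$ is smooth, the stabilizer of $M$ is
$\{\pm1\}$, because it acts faithfully on $N$ by scalars preserving $\beta$. So
the smooth determinants have codimension at least
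\[
  \binom{2mc+2}{2}-(2m^2+m)\binom{c+2}{2}+4m^2-1
  \ =\ m(2m-1)\binom{c-1}{2}
\]
among the forms of degree $2mc$. This is positive for $c\ge3$.
\end{remark}

%-------------------------------------------------------------------%
\end{document}
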